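\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amscd}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\lra}{\longrightarrow}
\newcommand{\free}{k\langle x,y\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Derivations and Homogeneity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\begin{abstract}
Consider a finite-dimensional algebra over an algebraically closed field $k$. Why must it be tame when the Auslander-Reiten translation fixes almost all of its indecomposable modules in each dimension? We give a short proof of this converse of Crawley-Boevey's theorem, valid in every characteristic. The characterization of tame algebras by homogeneous tubes follows.

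Our method is to differentiate the matrices of a module over the field $k(x,y)$. This produces a self-extension of the module. Under the above hypothesis we show that, for an indecomposable module, the self-extension is split or almost split. The uniqueness of almost split sequences then rules out wildness. The proof also shows that an algebra which is wild by means of a bimodule of rank $r$ has infinitely many non-homogeneous indecomposable modules of dimension at most $r$. The previous bound was $r^2$.
\end{abstract}

\section{Introduction}

\subsection{Almost split sequences and homogeneous modules}

We begin with the facts of Auslander-Reiten theory that will be needed, see \cite{AR} and \cite[Chapters IV and V]{ARS}. They hold for a finite-dimensional algebra $A$ over an arbitrary field. Write $D$ for the vector space dual and $\nu=D\Hom_A(-,A)$ for the Nakayama functor. If $P\stackrel{f}{\to}Q\to M\to0$ is a minimal projective presentation, then $\tau M=D\mathrm{Tr}\,M$ is the kernel of $\nu(f)$. The translation $\tau$ commutes with finite direct sums and sends projective modules to zero.

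A non-split exact sequence
$$0\lra L\stackrel{u}{\lra}E\stackrel{v}{\lra}M\lra0$$
with indecomposable end terms is {\it almost split} if every morphism $L\to X$ which is not a split monomorphism factors through $u$, and every morphism $X\to M$ which is not a split epimorphism factors through $v$.

\head{Theorem 1.1.1}\cite{AR}, \cite[V.1]{ARS}\ {\it Each indecomposable non-projective module $M$ is the last term of an almost split sequence. This sequence is unique up to isomorphism, and its first term is $\tau M$.}

\medskip
An indecomposable module $M$ is {\it homogeneous} if $\tau M\cong M$. A {\it homogeneous tube} is a component of the Auslander-Reiten quiver of the form $\mathbb ZA_\infty/\langle\tau\rangle$. All modules in such a component are homogeneous.

\subsection{Tame and wild algebras}

From now on $k$ is an algebraically closed field and $\Lambda$ is a finite-dimensional $k$-algebra. We say that {\it almost all} $\Lambda$-modules have a property if, in each dimension, only finitely many isomorphism classes of indecomposable modules fail to have it.

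\head{Definition 1.2.1} The algebra $\Lambda$ is {\it tame} if for each $d$ one can find finitely many rings $R_i=k[x,f_i(x)^{-1}]$ and $\Lambda$-$R_i$-bimodules $T_i$, free of finite rank over $R_i$, with the following property. The modules $T_i\otimes_{R_i}R_i/(x-\lambda)^m$, where $f_i(\lambda)\ne0$ and $m\ge1$, represent all but finitely many isomorphism classes of indecomposables of dimension at most $d$.

\head{Definition 1.2.2} A {\it wild bimodule of rank $r$} is a $\Lambda$-$\free$-bimodule $T$, free of finite rank $r$ over $\free$, such that $T\otimes_{\free}-$ takes indecomposable modules to indecomposable modules and non-isomorphic modules to non-isomorphic modules. The algebra $\Lambda$ is {\it wild} if it has a wild bimodule.

\head{Theorem 1.2.3}(Drozd \cite{D}, see also \cite{CB})\ {\it If $\Lambda$ is not wild, then it is tame.}

\subsection{The main theorem and its history}

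Crawley-Boevey found that tameness imposes a strong condition on the Auslander-Reiten quiver.

\head{Theorem 1.3.1}\cite[Theorem D and Corollary E]{CB}\ {\it If $\Lambda$ is tame, then almost all $\Lambda$-modules are homogeneous, and almost all lie in homogeneous tubes.}

\medskip
He conjectured the converse. His own proof uses bocses, but for bocses the converse is false \cite{BCLZ}, so some special feature of module categories has to be used. Nagase settled the case of controlled wild algebras of finite controlling index; see the account in \cite[1.3]{ZX1}. Zhang and Xu \cite{ZX1,ZX2} treated the general case through a long analysis of reductions of bipartite matrix problems. Recently Chen, Chen, Wen and Xia \cite{CCWX} gave a much shorter proof by estimating ranks of maps into groups of self-extensions. The result is the following.

\head{Main theorem 1.3.2}{\it For a finite-dimensional algebra $\Lambda$ over an algebraically closed field, the following conditions are equivalent.
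\begin{itemize}
\item[\rm(1)] $\Lambda$ is tame.
\item[\rm(2)] Almost all $\Lambda$-modules are isomorphic to their Auslander-Reiten translates.
\item[\rm(3)] Almost all $\Lambda$-modules lie in homogeneous tubes.
\end{itemize}}

The purpose of this paper is to prove it more simply. As in \cite{ZX1,ZX2,CCWX}, we take Theorems 1.2.3 and 1.3.1 as known, and the task is to show that a wild algebra violates (2). This is done in Key Theorem 4.2.1, whose proof uses only linear algebra and the facts in 1.1. It finds infinitely many non-homogeneous indecomposables of dimension at most the rank $r$ of a wild bimodule, improving the bound $r^2$ of \cite[Theorem 1.1]{CCWX}.

\subsection{The plan of the proof}

Let $K=k(x,y)$. A derivation $\partial$ of $K$ gives, for each module $M$ over $K\otimes_k\Lambda$, a natural exact sequence $0\to M\to M^\partial\to M\to0$. This construction is classical: it is the extension of Atiyah \cite{At} evaluated on $\partial$, also known as the Kodaira-Spencer class. Assume (2).
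\begin{itemize}
\item Every indecomposable $K\otimes_k\Lambda$-module is defined over $k$ or is homogeneous (Section 3).
\item This forces its sequence to be split or almost split. Hence, for any fixed $M$, the modules $M^\partial$ form finitely many isomorphism classes as $\partial$ varies (Section 2).
\item A wild bimodule gives a module $M$ with infinitely many non-isomorphic $M^\partial$ (Section 4).
\end{itemize}

The closest earlier work is \cite{CCWX}, and three of the ideas used here already appear in its Section 2. These are the use of natural self-extensions obtained by varying parameters to first order, the induction through images of radical endomorphisms over a function field, and the lifting of direct summands from a specialization. In \cite{CCWX} they lead to an upper bound for the rank of an extension map. That bound is then contradicted by constructing sufficiently many independent self-extensions over the free algebra.

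The new point is Proposition 2.2.1, which identifies the self-extension itself and so makes both estimates unnecessary. We need neither the Auslander-Reiten formula, nor a separable closure, nor homomorphisms from coefficient rings to square-zero extensions of $k$. The induction takes place over a single field, and the wild bimodule is tested only on two-dimensional modules.

\subsection{Notation}

Modules are finite-dimensional left modules, $k$ acts centrally on bimodules, and maps are composed from right to left. For a field $K\supseteq k$ put $\Lambda_K=K\otimes_k\Lambda$. The dimension of a $\Lambda_K$-module is taken over $K$.

Each $\Lambda_K$-module $M$ is given a basis. Thus $M$ is a $k$-algebra homomorphism $\Lambda\to\Mat_n(K)$, $a\mapsto M(a)$, and a morphism $f:M\to N$ is a matrix over $K$ with $fM(a)=N(a)f$ for all $a\in\Lambda$. A $\Lambda$-module $U$ gives the $\Lambda_K$-module $U_K=K\otimes_kU$, which has the same matrices as $U$. A $\Lambda_K$-module is {\it constant} if it is isomorphic to some $U_K$.

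\section{Self-extensions given by derivations}

In this section $K$ is any field containing $k$. We attach a self-extension to each $\Lambda_K$-module and each $k$-linear derivation $\partial:K\to K$, and compare it with the almost split sequence.

\subsection{The sequence $e_\partial(M)$}

For a matrix $X$ over $K$, let $\partial X$ be its entrywise derivative, and put
$$X^\partial=\begin{pmatrix}X&\partial X\\0&X\end{pmatrix}.$$
The operation $X\mapsto X^\partial$ is $k$-linear and preserves identity matrices. The Leibniz rule says that $(XY)^\partial=X^\partial Y^\partial$.

\head{Definition 2.1.1} For a $\Lambda_K$-module $M$, let $M^\partial$ be the $\Lambda_K$-module $a\mapsto M(a)^\partial$. It is the middle term of the exact sequence
$$e_\partial(M):\qquad 0\lra M\stackrel{\iota_M}{\lra}M^\partial\stackrel{\pi_M}{\lra}M\lra0,
\qquad \iota_M=\begin{pmatrix}I\\0\end{pmatrix},\quad \pi_M=\begin{pmatrix}0&I\end{pmatrix}.$$

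\head{Lemma 2.1.2}{\it {\rm(1)} The rules $M\mapsto M^\partial$ and $f\mapsto f^\partial$ define an additive functor, and for $f:M\to N$ we have
$$f^\partial\iota_M=\iota_Nf,\qquad \pi_Nf^\partial=f\pi_M.$$
In particular, if $M\cong\bigoplus_iL_i$, then $e_\partial(M)\cong\bigoplus_ie_\partial(L_i)$.

{\rm(2)} If $M$ is constant, then $e_\partial(M)$ splits.}

\head{Proof.} (1) The equation $fM(a)=N(a)f$ gives $f^\partial M(a)^\partial=N(a)^\partial f^\partial$, so $f^\partial$ is a morphism. Sums, products and identities are preserved, as noted above. The two displayed equations follow by multiplying the block matrices.

(2) By (1) we may assume that all $M(a)$ have entries in $k$. Then $\partial M(a)=0$.\eop

\head{Example.} Let $\Lambda$ be the Kronecker algebra, $K=k(x)$ and $\partial=d/dx$. Let $M$ be the representation with $K$ at both vertices, on which the arrows act as $1$ and $x$. On $M^\partial$ they act as $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}x&1\\0&x\end{smallmatrix}\right)$. So $e_\partial(M)$ is the familiar almost split sequence at the mouth of a tube.

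\subsection{Split or almost split}

The next proposition is the central step of the paper.

\head{Proposition 2.2.1}{\it Suppose that every indecomposable $\Lambda_K$-module of dimension at most $r$ is constant or homogeneous. Then for every such indecomposable $M$ and every $\partial$, the sequence $e_\partial(M)$ is split or almost split.}

\head{Proof.} We argue by induction on $\dim M$. Assume that $e_\partial(M)$ does not split. By Lemma 2.1.2(2), $M$ is not constant, so it is homogeneous. Hence there is an almost split sequence with both end terms equal to $M$. Take it as the lower row of the diagram
$$\begin{CD}
0@>>>M@>\iota_M>>M^\partial@>\pi_M>>M@>>>0\\
@. @VhVV @VgVV @| @.\\
0@>>>M@>u>>E@>v>>M@>>>0.
\end{CD}$$
Since $\pi_M$ is not a split epimorphism, there is a morphism $g$ with $vg=\pi_M$, and it induces $h$ with $g\iota_M=uh$. If $h$ is invertible, then so is $g$, and $e_\partial(M)$ is almost split.

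Suppose that $h$ is not invertible. Put $L=\Img h$ and write $h=jp$, where $p:M\to L$ and $j:L\to M$ is the inclusion. Decompose $L=\bigoplus_iL_i$ into indecomposables. We have $\dim L_i<\dim M$, so $e_\partial(L_i)$ is split or almost split by induction. Moreover $j|_{L_i}$ is not a split monomorphism, because $M$ is indecomposable. In either case, therefore, $j|_{L_i}$ factors through $\iota_{L_i}$. By Lemma 2.1.2(1) we get $j=w\iota_L$ for some $w:L^\partial\to M$, and
$$h=w\iota_Lp=wp^\partial\iota_M.$$
It follows that $(g-uwp^\partial)\iota_M=0$. Thus $g-uwp^\partial=s\pi_M$ for some $s:M\to E$. Composing with $v$ gives $\pi_M=vs\pi_M$, whence $vs=1$. So the lower row splits, a contradiction.\eop

\head{Corollary 2.2.2}{\it Under the hypothesis of Proposition 2.2.1, let $M$ be any $\Lambda_K$-module of dimension at most $r$. As $\partial$ runs over the $k$-linear derivations of $K$, the modules $M^\partial$ form only finitely many isomorphism classes.}

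\head{Proof.} By Lemma 2.1.2(1) we may assume that $M$ is indecomposable. Then $M^\partial$ is isomorphic either to $M\oplus M$ or to the middle term of an almost split sequence ending in $M$. The latter is unique up to isomorphism by Theorem 1.1.1.\eop

\head{Remark.} The special feature of module categories used in Proposition 2.2.1 is that the image of $h$ is again an object. This fails in the wild homogeneous category of \cite{BCLZ}, described in \cite[6.5, Example (4)]{ZX1}. Its objects are free $k[\varepsilon]/(\varepsilon^2)$-modules equipped with an endomorphism, and on a non-zero object the image of multiplication by $\varepsilon$ is not free.

\section{Specialization}

For the rest of the paper $K=k(x,y)$. In this section we deduce the hypothesis of Proposition 2.2.1 from a condition on $\Lambda$-modules, by substituting values for $x$ and $y$.

\subsection{Values at general points}

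A statement holds {\it for general} $z\in k^2$ if it holds outside the zero set of some non-zero polynomial. As $k$ is infinite, any finite number of such statements hold simultaneously at some point.

Let $X$ be a matrix over $K$. For general $z$ its value $X_z$ is defined, and $\rank X_z=\rank X$, as one sees from the minors. Since $\Lambda$ is finite-dimensional, a $\Lambda_K$-module $M$ gives a $\Lambda$-module $M_z:a\mapsto M(a)_z$ of the same dimension for general $z$. Because products and ranks are preserved, a given isomorphism or exact sequence of $\Lambda_K$-modules remains one at a general point. For a $\Lambda$-module $U$ we have $(U_K)_z=U$.

The following two lemmas are of a standard kind. For the first, compare \cite[Propositions 2.3 and 2.4]{CCWX}.

\head{Lemma 3.1.1}{\it Let $N$ and $M$ be $\Lambda_K$-modules. For general $z$, if $N_z$ is isomorphic to a direct summand of $M_z$, then $N$ is isomorphic to a direct summand of $M$.}

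\head{Proof.} The space $\Hom_{\Lambda_K}(N,M)$ is defined by the linear equations $fN(a)=M(a)f$, where $a$ runs over a basis of $\Lambda$. Evaluating the coefficients at $z$ gives the equations of $\Hom_\Lambda(N_z,M_z)$. For general $z$ the two systems have the same rank, and the values of a fixed basis of the first space are linearly independent. These values are then a basis of the second space. Hence every morphism $N_z\to M_z$ is the value of a morphism $N\to M$. The same holds with $N$ and $M$ interchanged.

A split monomorphism $N_z\to M_z$ and a retraction of it can therefore be written as $f_z$ and $g_z$, with $f:N\to M$ and $g:M\to N$. The rational function $\det(gf)$ has the value $1$ at $z$, so $gf$ is an automorphism of $N$.\eop

\head{Lemma 3.1.2}{\it Let $M$ be a $\Lambda_K$-module. Then $(\tau M)_z\cong\tau(M_z)$ for general $z$.}

\head{Proof.} The algebra $\Lambda/\rad\Lambda$ is a product of matrix algebras over $k$. Hence $\rad\Lambda_K=(\rad\Lambda)_K$, and every projective $\Lambda_K$-module comes from a projective $\Lambda$-module. So $M$ has a minimal projective presentation
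$$P_K\stackrel{f}{\lra}Q_K\lra M\lra0$$
with $P$ and $Q$ projective over $\Lambda$. Let $p$ and $q$ be the matrices over $k$ of the projections $P\to P/\rad P$ and $Q\to Q/\rad Q$. Minimality means that $\Img f\subseteq\rad Q_K$ and $\Ker f\subseteq\rad P_K$, that is,
$$qf=0\qquad\text{and}\qquad\rank\begin{pmatrix}f\\p\end{pmatrix}=\rank f.$$
These conditions persist at a general point. Thus $P\stackrel{f_z}{\lra}Q\lra M_z\lra0$ is a minimal projective presentation for general $z$.

Write $f=\sum_ic_if_i$ with $c_i\in K$ and $f_i\in\Hom_\Lambda(P,Q)$. The Nakayama functor is linear and commutes with extension of the field, so there is an exact sequence
$$0\lra\tau M\lra(\nu P)_K\xrightarrow{\ \sum_ic_i\nu(f_i)\ }(\nu Q)_K.$$
For general $z$ its value is exact, and the last map becomes $\sum_ic_i(z)\nu(f_i)=\nu(f_z)$. The kernel of this map is $\tau(M_z)$.\eop

\subsection{Homogeneity over $k(x,y)$}

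\head{Proposition 3.2.1}{\it Suppose that, up to isomorphism, there are only finitely many non-homogeneous indecomposable $\Lambda$-modules of dimension at most $r$. Then every indecomposable $\Lambda_K$-module $M$ of dimension at most $r$ is constant or homogeneous.}

\head{Proof.} Let $U_1,\dots,U_m$ be these $\Lambda$-modules, and assume that $M$ is not constant. Choose a point $z$ at which Lemma 3.1.1 applies to the pairs $((U_i)_K,M)$ and $(M,\tau M)$, and Lemma 3.1.2 applies to $M$.

Since $M$ is indecomposable and not constant, it has no direct summand isomorphic to any $(U_i)_K$. By Lemma 3.1.1, $M_z$ has no direct summand isomorphic to any $U_i$. Hence all indecomposable summands of $M_z$ are homogeneous, and
$$M_z\cong\tau(M_z)\cong(\tau M)_z.$$
Thus $\dim M=\dim\tau M$, and by Lemma 3.1.1 the module $M$ is isomorphic to a direct summand of $\tau M$. So $M\cong\tau M$.\eop

\section{Wild algebras}

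It remains to see that the finiteness in Corollary 2.2.2 is impossible over a wild algebra.

\subsection{The derivatives of a wild bimodule}

For $c\in k$, consider the derivation $\partial_c=\dfrac{\partial}{\partial x}+c\,\dfrac{\partial}{\partial y}$ of $K$.

\head{Lemma 4.1.1}{\it If $\Lambda$ has a wild bimodule $T$ of rank $r$, then there is a $\Lambda_K$-module $M$ of dimension $r$ such that the modules $M^{\partial_c}$, $c\in k$, are pairwise non-isomorphic.}

\head{Proof.} Choose a basis $t_1,\dots,t_r$ of $T$ over $\free$, and write $at_j=\sum_it_i\theta_{ij}(a)$ for $a\in\Lambda$. Denote by $\overline w$ the image of $w\in\free$ in $k[x,y]\subset K$. The matrices $M(a)=\big(\overline{\theta_{ij}(a)}\big)$ define a $\Lambda_K$-module $M$ of dimension $r$.

For $z=(\alpha,\beta)\in k^2$ and $c\in k$, let $V(z,c)$ be the $\free$-module with basis $b_1,b_2$ on which $x$ and $y$ act by
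$$\begin{pmatrix}\alpha&1\\0&\alpha\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\beta&c\\0&\beta\end{pmatrix}.$$
The element $(y-\beta)-c(x-\alpha)$ annihilates $V(z,c')$ exactly when $c'=c$. So for fixed $z$ these modules are pairwise non-isomorphic. An arbitrary $w\in\free$ acts on $V(z,c)$ by
$$\begin{pmatrix}\overline w(z)&(\partial_c\overline w)(z)\\0&\overline w(z)\end{pmatrix},$$
because this formula defines an algebra homomorphism and is correct for $x$ and $y$. Using the basis $t_1\otimes b_1,\dots,t_r\otimes b_1,\,t_1\otimes b_2,\dots,t_r\otimes b_2$, we obtain
$$T\otimes_{\free}V(z,c)\cong(M^{\partial_c})_z.$$

Now suppose that $M^{\partial_c}\cong M^{\partial_{c'}}$. Evaluating an isomorphism at a general point $z$ gives $T\otimes V(z,c)\cong T\otimes V(z,c')$. Since $T$ is wild, $V(z,c)\cong V(z,c')$, and so $c=c'$.\eop

\subsection{Proof of the main theorem}

\head{Key Theorem 4.2.1}{\it If $\Lambda$ has a wild bimodule of rank $r$, then for some $d\le r$ there are infinitely many pairwise non-isomorphic indecomposable $\Lambda$-modules $U$ of dimension $d$ with $\tau U\not\cong U$.}

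\head{Proof.} Otherwise Proposition 3.2.1 applies, so the hypothesis of Proposition 2.2.1 holds. The module $M$ of Lemma 4.1.1 then contradicts Corollary 2.2.2.\eop

\head{Example.} Let $\Lambda$ be the path algebra of the quiver with two vertices and three parallel arrows. Placing $\free$ at both vertices and letting the arrows act as $1,x,y$ gives a wild bimodule of rank $2$. There are only two modules of dimension $1$, so here $d=r=2$. Thus the bound $d\le r$ can be attained.

\head{Proof of Main theorem 1.3.2.} Theorem 1.3.1 gives (1)$\Rightarrow$(3). Modules in homogeneous tubes are homogeneous, so (3)$\Rightarrow$(2). Finally, if (2) holds, then $\Lambda$ is not wild by Key Theorem 4.2.1, and hence it is tame by Theorem 1.2.3.\eop

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{CCWX}

\bibitem[At]{At} M. F. Atiyah, Complex analytic connections in fibre bundles, {\it Trans. Amer. Math. Soc.} 85 (1957), 181--207.

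\bibitem[AR]{AR} M. Auslander and I. Reiten, Representation theory of Artin algebras III: almost split sequences, {\it Comm. Algebra} 3 (1975), 239--294.

\bibitem[ARS]{ARS} M. Auslander, I. Reiten and S. O. Smal\o, {\it Representation Theory of Artin Algebras}, Cambridge Studies in Advanced Mathematics 36, Cambridge University Press, 1995.

\bibitem[BCLZ]{BCLZ} R. Bautista, W. Crawley-Boevey, T. Lei and Y. Zhang, On homogeneous exact categories, {\it J. Algebra} 230 (2000), 665--675.

\bibitem[CCWX]{CCWX} L. Chen, Z. Chen, Y. Wen and W. Xia, Auslander-Reiten translation and the representation dimension of tame algebras, preprint, 2026, arXiv:2611.41684.

\bibitem[CB]{CB} W. W. Crawley-Boevey, On tame algebras and bocses, {\it Proc. London Math. Soc.} (3) 56 (1988), 451--483.

\bibitem[D]{D} Yu. A. Drozd, Tame and wild matrix problems, in: {\it Representation Theory II}, Lecture Notes in Mathematics 832, Springer, 1980, 242--258.

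\bibitem[ZX1]{ZX1} Y. Zhang and Y. Xu, Tameness and homogeneity, preprint, 2005, arXiv:math/0505630.

\bibitem[ZX2]{ZX2} Y. Zhang and Y. Xu, Algebras with homogeneous module category are tame, preprint, 2014, arXiv:1407.7576.

\end{thebibliography}

\end{document}
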